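# Cache-Aided Matrix Multiplication Retrieval: Order Optimality for All Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** In cache-aided matrix multiplication retrieval, each of $K$ users asks a server for the product of two of its $N$ matrices. Wan, Sun, Ji, Tuninetti and Caire proved order optimality under three restrictions: fat matrices, $N\ge 2K$, and uncoded placement. This paper removes all three. For every number of users, library size, aspect ratio and cache size, we determine the optimal load over arbitrary placements within a factor of 15. The key scheme lifts the matrix entries to polynomials and caches their residues. We also prove that for tall matrices uncoded placement, and every earlier scheme, can lose an unbounded factor. In the regime of the earlier theorem we sharpen its factor of 2 and find the exact optimum under uncoded placement for large caches.

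## I. Introduction

Coded caching, introduced by Maddah-Ali and Niesen (MAN) [2], [3], fills the users' caches so that one broadcast packet later serves many users. For retrieval of independent files, the MAN scheme with redundant packets removed is optimal under uncoded placement [4], [5]. It is within a factor of about 2 of the unrestricted optimum [6]. Linear combinations of files can be retrieved at the same load under uncoded placement [8].

Wan, Sun, Ji, Tuninetti and Caire [1] studied a nonlinear demand. The library consists of $s\times r$ matrices $\mathbf W_1,\dots,\mathbf W_N$, and each user wants some $\mathbf W_i^{\mathrm T}\mathbf W_j$. They gave a structure-agnostic scheme, two baseline schemes, and schemes that partition the matrices by rows or by columns. Their optimality result [1, Theorem 6] says that the row-partition scheme is within a factor of 2 of the best scheme with uncoded placement, provided that $a=r/s\ge1$ and $N\ge2K$. They left the other cases open, and asked in particular for better schemes and a nontrivial converse when $a<1$.

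Related work treats caching of correlated memoryless sources [9], distributed compression for a single matrix product [10], and private retrieval of a matrix product [11]. To our knowledge, the cases left open in [1] have not been settled.

### A. Main Contributions

- We characterize the optimal load within a universal constant, with no condition on the parameters or the placement (Theorem 3). We also find the exact cache size at which the load vanishes.
- We introduce a residue-partition scheme. When a fraction $\gamma$ of the library is cached, its load is at most $4/\gamma$, however tall the matrices are.
- For fat matrices and large caches, we determine the optimal load exactly as $N\to\infty$ (Theorem 4).
- Under uncoded placement, we replace the factor 2 of [1] by $2a/(2a-1+\gamma)$ and prove exact optimality for $\gamma\ge1-1/K$ (Theorem 5).
- For very tall matrices, we show that uncoded placement needs a load of order $(1-\gamma)\min\{K,1/\gamma^2\}$. Coded placement is therefore necessary for order optimality (Theorem 6 and Corollary 1).

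### B. Paper Organization

Section II collects three lemmas and Section III gives the model. Section IV states and discusses the results. Section V describes the schemes and Section VI concludes. The converse proofs and the gap analysis are in the appendices.

### C. Notation Convention

We write $[n]=\{1,\dots,n\}$ and $1/0=\infty$. Entropies are in base $q$. Asymptotic notation refers to $\min(q,s)\to\infty$ with $K,N,a,M$ fixed, unless stated otherwise.

## II. Preliminary Results on Gram Matrices and Coded Multicasting

Define
$$
h(n):=\begin{cases}n^2/2,& n\le s,\\ ns-s^2/2,& n\ge s.\end{cases}
$$
This function is increasing and convex with $h(0)=0$. Hence $h(\nu n)\le\nu h(n)$ for $\nu\in[0,1]$.

**Lemma 1.** Let $\mathbf W$ be any $s\times n$ matrix over any finite field. Then $\mathbf W^{\mathrm T}\mathbf W=\mathbf F^{\mathrm T}\mathbf D\mathbf F$, where $\mathbf F$ has at most $s$ rows and the following hold.

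1. A *header* of $O(n\log n)$ symbols specifies $\mathbf D$ and the positions of at most $h(n)$ *free* entries of $\mathbf F$.
2. The header also specifies all the other entries of $\mathbf F$.

In particular, $h(n)+O(n\log n)$ symbols describe $\mathbf W^{\mathrm T}\mathbf W$. The implied constant does not depend on the field.

*Proof.* We use symmetric pivoting [12]. A nonzero symmetric matrix has a nonsingular principal submatrix $\mathbf A$ of order 1 or 2: take a nonzero diagonal entry if there is one, and otherwise the block containing a nonzero off-diagonal entry. After a symmetric permutation,
$$
\begin{bmatrix}\mathbf A&\mathbf C\\ \mathbf C^{\mathrm T}&\mathbf E\end{bmatrix}
=[\mathbf I,\ \mathbf A^{-1}\mathbf C]^{\mathrm T}\mathbf A\,[\mathbf I,\ \mathbf A^{-1}\mathbf C]
+\begin{bmatrix}\mathbf 0&\mathbf 0\\ \mathbf 0&\mathbf E-\mathbf C^{\mathrm T}\mathbf A^{-1}\mathbf C\end{bmatrix}.
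$$
The last block is symmetric, and the rank has dropped by the order of $\mathbf A$.

Iterating gives a tridiagonal $\mathbf D$ of order $\rho=\operatorname{rank}(\mathbf W^{\mathrm T}\mathbf W)\le\min(n,s)$. Up to a column permutation, the $\rho\times n$ matrix $\mathbf F$ is upper trapezoidal with unit diagonal. The header consists of $\rho$, the permutation and $\mathbf D$. The number of free entries is $\rho n-\rho(\rho+1)/2\le h(n)$. ∎

**Lemma 2.** Let $\mathbf w_1,\dots,\mathbf w_n$ be independent and uniform on $\mathbb F_q^s$. The inner products $\mathbf w_u^{\mathrm T}\mathbf w_v$ with $u<v$ and $u\le s$ have joint entropy at least $h(n)-2n$.

*Proof.* Let $m_v=\min(v-1,s)$. Given $\mathbf w_1,\dots,\mathbf w_{v-1}$, the vector $(\mathbf w_u^{\mathrm T}\mathbf w_v)_{u\le m_v}$ is uniform on a space of dimension $\operatorname{rank}[\mathbf w_1,\dots,\mathbf w_{m_v}]$. The expected rank is at least $m_v-\sum_{i<s}q^{i-s}\ge m_v-1$. Apply the chain rule and $\sum_v m_v\ge h(n)-n$. ∎

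Next, let $\varphi(t):=(K-t)/(t+1)$. For $\mathcal T\subseteq[K]$ and a uniformly random ordering of $[K]$,
$$
\varphi(|\mathcal T|)=\sum_{k=1}^K\Pr[\text{none of the first }k\text{ users is in }\mathcal T],\tag{1}
$$
since both sides equal the expected number of users preceding all members of $\mathcal T$.

**Lemma 3 (MAN delivery [2], [3]).** Let $\pi$ be a distribution on subsets of $[K]$ such that $\pi(\mathcal T)$ depends only on $|\mathcal T|$. Suppose user $k$ wants strings $V_{k,\mathcal T}$, $\mathcal T\subseteq[K]$, of length at most $\pi(\mathcal T)F$, and every user in $\mathcal T$ can compute $V_{k,\mathcal T}$. Then a broadcast of $F\,\mathbb E_\pi\varphi(|\mathcal T|)$ symbols suffices.

*Proof.* Pad with zeros and send $\sum_{k\in\mathcal S}V_{k,\mathcal S\setminus\{k\}}$ for each nonempty $\mathcal S\subseteq[K]$. The length follows from $\binom K{t+1}=\binom Kt\varphi(t)$. ∎

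We use two distributions, each containing any given user with probability $\nu$.

- The *centralized* distribution is supported on the sizes $\lfloor K\nu\rfloor$ and $\lceil K\nu\rceil$. Its value $\mathbb E\varphi=:R_{\rm c}(\nu)$ is the piecewise linear interpolation of the points $(t/K,\varphi(t))$.
- The *decentralized* distribution includes the users independently. By (1), its value is $R_{\rm d}(\nu):=\sum_{k=1}^K(1-\nu)^k$.

Since $\varphi$ is convex and decreasing, every random set with $\mathbb E|\mathcal T|\le K\nu$ satisfies $\mathbb E\varphi(|\mathcal T|)\ge R_{\rm c}(\nu)$. In particular,
$$
1-\nu\le R_{\rm c}(\nu)\le R_{\rm d}(\nu)\le(1-\nu)\min\{K,1/\nu\}.\tag{2}
$$

## III. System Model

We use the $(K,N,a)$ model of [1]. The matrices $\mathbf W_1,\dots,\mathbf W_N\in\mathbb F_q^{s\times r}$ have independent uniform entries, and $r=as$. The unit of load is
$$
B:=gs^2,\qquad g:=\begin{cases}a^2,&a\le1,\\2a-1,&a\ge1.\end{cases}
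$$

*Placement phase.* User $k$ stores an arbitrary function $Z_k$ of the library, of at most $Msr$ symbols. The placement is *uncoded* if each $Z_k$ is a fixed subset of the matrix entries.

*Delivery phase.* User $k$ announces a pair $(i,j)$ and wants $\mathbf P_k=\mathbf W_i^{\mathrm T}\mathbf W_j$. The pairs $(i,j)$ and $(j,i)$ are equivalent by transposition. The server broadcasts a message $X$ of at most $RB$ symbols.

*Correctness.* For every library realization and every demand, user $k$ must recover $\mathbf P_k$ from $Z_k$, $X$ and the demands.

*Objective.* As in [1], $R^\star$ is the limit inferior, as $\min(q,s)\to\infty$, of the smallest feasible $R$. Restricting to uncoded placement defines $R^\star_{\rm u}$.

*Effective parameters.* The products are the blocks of the Gram matrix of $[\mathbf W_1,\dots,\mathbf W_N]$. By Lemmas 1 and 2, its entropy is $h(Nr)+o(s^2)$. We express this in units of cache size and in units of load:
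$$
M_0:=\frac{h(Nr)}{sr}=\begin{cases}aN^2/2,&aN\le1,\\N-\frac1{2a},&aN\ge1,\end{cases}
\qquad N_{\rm e}:=\frac{h(Nr)}{B}=\frac{aM_0}{g}.
$$
Finally, let
$$
\mu:=\min\{1,M/M_0\},\quad \gamma:=M/N\le\mu,\quad d:=\min\{N,\lceil1/a\rceil\},\quad L:=dN-\binom d2,
$$
where $M\in[0,N]$.

## IV. Main Results and Discussions

### A. Main Results

The first theorem is proved in Section V.

**Theorem 1 (Achievable load).** For all parameters, $R^\star\le R_{\rm new}$, where
$$
R_{\rm new}:=\begin{cases}
\min\Big\{(1-\mu)N_{\rm e},\ \dfrac{2a}{2a-1}R_{\rm c}(\mu)\Big\},&a\ge1,\\[2mm]
\min\Big\{(1-\mu)N_{\rm e},\ \dfrac2aR_{\rm c}(\mu),\ R_{\rm d}(\mu^2),\ 2R_{\rm c}(\mu/2)\Big\},&a<1.
\end{cases}
$$

The next bound holds for every placement and is proved in Appendix A.

**Theorem 2 (Converse bound).** For all parameters and every $b\in[K]$,
$$
R^\star\ge\frac{N_{\rm e}}{L+b-1}\;b\Big(1-\frac{(b+1)\mu}{2}\Big).
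$$

Comparing the two in Appendix B gives the main result.

**Theorem 3 (Order optimality for all parameters).** For all $K,N\ge1$, $a>0$ and $M\in[0,N]$, let
$$
\Psi:=(1-\mu)\min\{K,\ N_{\rm e},\ 1/\mu\}.
$$
Then
$$
\frac{\Psi}{6}\le R^\star\le R_{\rm new}\le(3+\sqrt3)\,\Psi
\qquad\text{and}\qquad R_{\rm new}\le15\,R^\star .
$$
For $a\ge1$, the factor 15 can be replaced by $13/2$. Moreover, $R^\star=0$ if and only if $M\ge M_0$.

Thus, up to constants, the problem behaves like retrieval of one out of $N_{\rm e}$ independent files with cache fraction $\mu$.

**Remark 1 (Fields).** All converse bounds hold along every sequence with $\min(q,s)\to\infty$. So do all achievable loads except $2R_{\rm c}(\mu/2)$. We obtain that load for $q=p^m$ with $m\to\infty$, for example along all binary fields and with $s$ growing at any speed. This suffices for the limit inferior defining $R^\star$. Remark 2 covers prime fields.

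For fat matrices and large caches, Theorem 2 is asymptotically exact. The proof is in Section V-E.

**Theorem 4 (Large caches).** If $a\ge1$ and $1-\gamma<1/(aK^2)$, then
$$
\frac{a(1-\gamma)}{2a-1}-\frac1{2N(2a-1)}\le R^\star\le\frac{a(1-\gamma)}{2a-1}.
$$

We now turn to uncoded placement. The multi-request baseline of [1, Theorem 2] uses uncoded placement and has load $R_2=(2a/g)R_{\rm c}(\gamma)$. The row-partition scheme has load $R_{\rm row}\le R_2$ [1, Corollary 1]. For $a\ge1$ and $N\ge2K$, the converse of [1, Theorem 6] is $R_{\rm u}^\star\ge R_2/2$. Appendix C strengthens it and extends it to every $a$.

**Theorem 5 (Uncoded placement).** If $N\ge2K$, then
$$
R^\star_{\rm u}\ge\Big(1+\frac{\gamma}{2\max(a,1)-1}\Big)R_{\rm c}(\gamma).\tag{3}
$$
If in addition $a\ge1$, then
$$
R_{\rm row}\le\frac{2a}{2a-1+\gamma}\,R^\star_{\rm u},
$$
and for $\gamma\ge1-1/K$,
$$
R^\star_{\rm u}=R_{\rm row}=\frac{(1-\gamma)(2a-1+\gamma)}{2a-1}.
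$$

For tall matrices, a different argument in Appendix D gives a much larger bound.

**Theorem 6 (Uncoded placement, tall matrices).** Let $b$ be a positive integer with $2b\le\min\{K,N\}$, $64b\gamma^2\le1$ and $a\le8^{-b-2}$. Then $R^\star_{\rm u}\ge3b/8$.

**Corollary 1.**

1. If $N\ge2K$ and $a\le8^{-K-2}$, then $R^\star_{\rm u}=\Theta\big((1-\gamma)\min\{K,\gamma^{-2}\}\big)$, with universal constants.
2. Let $K=2b$, $\gamma=1/(8\sqrt b)$ and $a=8^{-b-2}$. Then $R^\star_{\rm u}\ge(3\sqrt b/256)\,R^\star$ for every $N\ge2b$.

*Proof.* For part 1, the scheme of Section V-C, with the columns stored as they are, achieves $R_{\rm d}(\gamma^2)\le2(1-\gamma)\min\{K,\gamma^{-2}\}$. For the lower bound, put $b=\lfloor\min\{K/2,1/(64\gamma^2)\}\rfloor$. If $b\ge1$, then $b\ge\min\{K,\gamma^{-2}\}/128$ and Theorem 6 applies. Otherwise $\min\{K,\gamma^{-2}\}<64$, and (2) and (3) give $R^\star_{\rm u}\ge1-\gamma$.

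For part 2, compare Theorem 6 with $R^\star\le2R_{\rm c}(\mu/2)\le4/\gamma=32\sqrt b$. ∎

For $a\le1$, all structure-aware schemes of [1] use uncoded placement. The load of the structure-agnostic scheme tends to $K$ as $N\to\infty$ with $\gamma$ fixed. By part 2, even the best of these schemes is not order optimal.

### B. High-level Strategy for Theorem 1

To obtain a load of order $1/\gamma$ from Lemma 3, we need pieces with two properties. Their total size should be comparable to that of the product, and each piece should be computable by a fraction of order $\gamma$ of the users.

Row partition has the second property but not the first. For tall matrices its partial products can be far larger in total than their sum, and the load is of order $1/(a\gamma)$ for large $K$. Column partition has the first property but not the second. A user needs two columns to compute an entry, so the load is of order $1/\gamma^2$.

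We instead partition the field elements. After lifting them to polynomials, reduction modulo a small polynomial is a ring homomorphism. A residue of the library therefore determines the same residue of every product. Multiplication doubles the degree, which costs a factor of 2 in memory and a factor of 2 in load, independently of $a$.

**Example 1.** Take $K=10^6$, $a=10^{-3}$, $\gamma=10^{-2}$ and $N\to\infty$. The multi-request baseline has load about $1.98\times10^5$. The column-partition load of [1] is at least $R_{\rm c}(\gamma^2)=9900$. Theorems 1 and 2 (with $b=100$) place $R^\star$ between $49.5$ and $398$.

### C. Comparison to Existing Techniques

Multiplying in an extension field through residues is classical in algebraic complexity [13]; here it serves as a cache placement. Sections V-B and V-C are the multi-request and column-partition ideas of [1] combined with Lemma 1.

The entropy chain in Appendix A is of the kind used for independent files in [6], [7]. The averaging over user orders in Appendix C comes from [4], [5]. Bounding entropy by the rank of a Jacobian follows [14]. Appendix D uses a rectangle argument in the spirit of [15].

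## V. Achievable Schemes

In Sections V-B to V-D we fix $\nu<\mu$, or $\nu=0$ if $\mu=0$, and let $\nu\to\mu$ at the end. The slack in memory absorbs rounding and lower-order terms. To *split according to* $\pi$ means to form parts labelled by the sets $\mathcal T\subseteq[K]$, of relative sizes $\pi(\mathcal T)$ up to rounding. Labels of probability zero receive nothing.

### A. Sending the Gram Matrix: Load $(1-\mu)N_{\rm e}$

By Lemma 1, a string of $h(Nr)+o(s^2)$ symbols describes all products. Every user stores as long a prefix as fits, and the server sends the rest.

### B. Factor-partition Scheme: Load $(2a/g)R_{\rm c}(\mu)$

Apply Lemma 1 to the whole library and write $\mathbf F=[\mathbf F_1,\dots,\mathbf F_N]$. Then $\mathbf W_i^{\mathrm T}\mathbf W_j=\mathbf F_i^{\mathrm T}\mathbf D\mathbf F_j$. Let $y_i$ be the string of free entries of $\mathbf F_i$. Each $y_i$ has length at most $sr$, the total length is at most $h(Nr)$, and the header determines all lengths.

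*Placement phase.* Split each $y_i$ according to the centralized distribution with parameter $\nu$. Each user stores the parts whose labels contain it. This takes at most $\nu h(Nr)+O(1)\le Msr$ symbols.

*Delivery phase.* The server sends the header, which has $o(s^2)$ symbols. It then delivers $(y_i,y_j)$ to each user requesting $(i,j)$, using Lemma 3 with $F=2sr+O(1)$. The load tends to $(2a/g)R_{\rm c}(\nu)$.

### C. Compressed Column-partition Scheme: Load $R_{\rm d}(\mu^2)$ for $a\le1$

*Placement phase.* Split the column indices $[r]$ according to the decentralized distribution with parameter $\nu$. Let $\mathcal T_u$ be the label of index $u$. User $k$ takes from every library matrix the columns $u$ with $k\in\mathcal T_u$, and stores only the Gram matrix of these $\nu Nr+O(1)$ columns. By Lemma 1 this takes at most
$$
h(\nu Nr)+o(s^2)\le\nu h(Nr)+o(s^2)
$$
symbols.

*Delivery phase.* Entry $(u,v)$ of every product is known to all users in $\mathcal T_u\cap\mathcal T_v$. Up to rounding, these intersections follow the decentralized distribution with parameter $\nu^2$. Lemma 3 with $F=r^2+o(s^2)$ gives load $R_{\rm d}(\nu^2)$, since $B=r^2$.

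### D. Residue-partition Scheme: Load $2R_{\rm c}(\mu/2)$ for $a\le1$

Let $q=p^m$ and write $\mathbb F_q=\mathbb F_p[x]/(f)$ with $\deg f=m$. Represent each library entry by a polynomial of degree less than $m$. This gives matrices $\widetilde{\mathbf W}_i$ over $\mathbb F_p[x]$. The entries of $\widetilde{\mathbf W}_i^{\mathrm T}\widetilde{\mathbf W}_j$ have degree at most $2m-2$, and their reduction modulo $f$ is $\mathbf W_i^{\mathrm T}\mathbf W_j$.

Fix a large integer $J$ and put $e=\lceil2m/J\rceil$. For large $m$ there are $J$ distinct monic irreducible polynomials $f_1,\dots,f_J\in\mathbb F_p[x]$ of degree $e$. Define
$$
\mathbf W_i^{(\tau)}:=\widetilde{\mathbf W}_i\bmod f_\tau,\qquad \tau\in[J].
$$
For each $\tau$ this is a library of $s\times r$ matrices over a field with $p^e$ elements, and
$$
\big(\mathbf W_i^{(\tau)}\big)^{\mathrm T}\mathbf W_j^{(\tau)}=\widetilde{\mathbf W}_i^{\mathrm T}\widetilde{\mathbf W}_j\bmod f_\tau.\tag{4}
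$$
Since $Je>2m-2$, the Chinese remainder theorem recovers $\widetilde{\mathbf W}_i^{\mathrm T}\widetilde{\mathbf W}_j$ from the $J$ matrices in (4). Hence they determine the requested product.

*Placement phase.* Split $[J]$ according to the centralized distribution $\pi$ with parameter $\nu/2$. User $k$ stores the Gram matrix of the $\tau$-th residue library whenever the label of $\tau$ contains $k$.

One symbol of a residue field amounts to $e/m$ symbols of $\mathbb F_q$. By Lemma 1, the memory used is at most
$$
\Big(\frac{J\nu}2+O(1)\Big)\frac em\big(h(Nr)+o(s^2)\big)
=\big(\nu+O(1/J)+o(1)\big)h(Nr),
$$
where the constant in $O(1/J)$ depends only on $K$. This is at most $Msr$ once $J$, and then $m$ and $s$, are large. If $\nu=0$, nothing is stored.

*Delivery phase.* Let $V_{k,\mathcal T}$ consist of the matrices (4) for the demand of user $k$, over all $\tau$ with label $\mathcal T$. Every user in $\mathcal T$ can compute it. It consists of $(J\pi(\mathcal T)+O(1))\,er^2$ symbols of $\mathbb F_p$.

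Lemma 3, applied over $\mathbb F_p$, gives load $2R_{\rm c}(\nu/2)+O(1/J)+o(1)$. Letting $J\to\infty$ and $\nu\to\mu$ completes the proof of Theorem 1. ∎

**Remark 2 (Prime fields).** For prime $q$, lift the entries to $\{0,\dots,q-1\}$. The lifted products have entries below $sq^2$. Replace the $f_\tau$ by $J$ distinct primes between $(sq^2)^{1/J}$ and a constant multiple of it. If $\log s=o(\log q)$, each residue costs $(2+o(1))/J$ symbols, and the same load results.

### E. Proof of Theorem 4

The lower bound is Theorem 2 with $b=1$ and $L=N$.

For the upper bound, choose $\rho\le s/K$ with $\rho^2/(sr)$ slightly above $1-\gamma$. This is possible because $1-\gamma<1/(aK^2)$. Mark $K$ disjoint blocks of $\rho$ rows.

Write block $k$ of $\mathbf W_i$ as $\mathbf A_{i,k}\mathbf E_{i,k}$. Here $\mathbf A_{i,k}$ is $\rho\times\rho$, and $\mathbf E_{i,k}$ is the reduced echelon basis of a $\rho$-dimensional space containing the rows of the block, chosen by a fixed rule. Describing $\mathbf E_{i,k}$ takes $\rho(r-\rho)+O(r)$ symbols.

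*Placement phase.* For every $i$, user $k$ stores $\mathbf E_{i,k}$ and all rows outside block $k$. This takes $N(sr-\rho^2)+O(s)\le Msr$ symbols.

*Delivery phase.* If user $k$ requests $(i,j)$, it only needs $\mathbf A_{i,k}^{\mathrm T}\mathbf A_{j,k}$, which every other user can compute. The server sends the sum of these $K$ matrices. The load $\rho^2/B$ can be made arbitrarily close to $a(1-\gamma)/(2a-1)$. ∎

## VI. Conclusions

The optimal load of cache-aided matrix multiplication retrieval is $\Theta\big((1-\mu)\min\{K,N_{\rm e},1/\mu\}\big)$ for all parameters. For tall matrices this order requires coded placement, in contrast to single file retrieval.

We do not claim that the factor 15 is the best possible, and the exact tradeoff remains open, as it does for single file retrieval. Two further questions remain. One is whether the same order is achievable over a fixed field as $s\to\infty$. The other is the order of $R^\star_{\rm u}$ when $a$ is small but not as small as Corollary 1 requires.

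## Appendix A: Proof of Theorem 2

Let $\mathcal D$ be the collection of products $\mathbf W_i^{\mathrm T}\mathbf W_j$ with $i\le d$ and $i\le j\le N$. It has $L$ members. Since $dr\ge\min(Nr,s)$, it contains all the inner products of Lemma 2 for $n=Nr$. Hence $H(\mathcal D)\ge h(Nr)-O(s)$.

Fix any scheme. We choose the demands of users $1,\dots,b$ one after another. Put
$$
Y_k:=(Z_1,\mathbf P_1,\dots,Z_{k-1},\mathbf P_{k-1},Z_k),
$$
and let $\mathbf P_k$ be a member of $\mathcal D$ that maximizes $\delta_k:=H(\mathbf P_k\mid Y_k)$. The other users' demands are arbitrary. Let $\Delta=\sum_{k\le b}\delta_k$.

User $k$ decodes $\mathbf P_k$ from $(X,Z_k)$, so
$$
H(X\mid Y_k)=\delta_k+H(X\mid Y_k,\mathbf P_k).
$$
For $k<b$, the last term is at least $H(X\mid Y_{k+1})$. Therefore
$$
RB\ge H(X)\ge\sum_{k\le b}H(\mathbf P_k\mid Y_k)=\Delta.\tag{5}
$$

The chain rule gives $H(Y_k)\le kMsr+\sum_{j<k}\delta_j$. By the choice of $\mathbf P_k$,
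$$
L\delta_k\ge H(\mathcal D\mid Y_k)\ge h(Nr)-O(s)-kMsr-\sum_{j<k}\delta_j .
$$
Summing over $k\le b$ yields
$$
(L+b-1)\Delta\ge b\,h(Nr)-\frac{b(b+1)}2Msr-O(s).
$$
For $M\le M_0$ we have $Msr=\mu h(Nr)$, and dividing by $B$ proves the theorem. For $M>M_0$ the claimed bound is nonpositive. ∎

## Appendix B: Proof of Theorem 3

If $\mu=1$, then $R_{\rm new}=0$ and all claims hold. Assume $\mu<1$, and put
$$
\sigma=1/a,\qquad \lambda=L/N_{\rm e},\qquad \Phi=(1-\mu)\min\{K,1/\mu\}.
$$

### A. Converse

Take $b=\min\{K,\lfloor1/\mu\rfloor\}$ and $T=b(1-(b+1)\mu/2)$. Since $b\mu\le1$, we have $T\ge b(1-\mu)/2$. If $b<K$, then $b=\lfloor1/\mu\rfloor$ and
$$
T-\frac{1-\mu}{2\mu}=\frac{(1-b\mu)((b+1)\mu-1)}{2\mu}\ge0 .
$$
Thus $T\ge\Phi/2$ whether or not $b=K$. Theorem 2 gives $R^\star>0$ and
$$
\frac1{R^\star}\le\frac{L}{N_{\rm e}T}+\frac{b-1}{N_{\rm e}T}\le\frac{2\lambda}{\Phi}+\frac2{(1-\mu)N_{\rm e}}.\tag{6}
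$$

The value of $\lambda$ falls into three cases.

- If $a\ge1$, then $L=N$ and $\lambda=N(2a-1)/(aN-\frac12)$.
- If $a<1$ and $\sigma\ge N$, then $\lambda=(N+1)/N$.
- If $1<\sigma<N$, then $d=\lceil\sigma\rceil\ge2$ and
$$
\lambda=\frac{d\,(N-\frac{d-1}2)}{\sigma(N-\frac\sigma2)}\le\frac d{d-1},\tag{7}
$$
because $x(N-x/2)$ increases on $[0,N]$.

In each case $\lambda\le2$, so (6) gives $R^\star\ge\Psi/6$.

### B. Achievability

We claim that $R_{\rm new}\le c\,\Phi$, where
$$
c=\begin{cases}2a/(2a-1),&a\ge1,\\ \min\{2\sigma,\ 3+\sqrt3\},&a<1.\end{cases}
$$
The bounds $2a/(2a-1)$ and $2\sigma$ follow from (2).

Now let $a<1$. If $K\le1/\mu$, then $R_{\rm d}(\mu^2)\le(1-\mu^2)K\le2\Phi$. Otherwise $\Phi=(1-\mu)/\mu$, and (2) gives
$$
R_{\rm d}(\mu^2)\le\frac{1+\mu}{\mu}\,\Phi,\qquad
2R_{\rm c}(\mu/2)\le\frac{4-2\mu}{1-\mu}\,\Phi .
$$
The first coefficient decreases in $\mu$ and the second increases. Both equal $3+\sqrt3$ at $\mu=2-\sqrt3$, which proves the claim.

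Since also $R_{\rm new}\le(1-\mu)N_{\rm e}$, we obtain $R_{\rm new}\le(3+\sqrt3)\Psi$.

### C. Multiplicative Gap

Theorem 2 with $b=1$ gives $R^\star\ge(1-\mu)N_{\rm e}/L$. Together with (6) and the two bounds on $R_{\rm new}$, this gives
$$
R_{\rm new}/R^\star\le\min\{L,\ 2\lambda c+2\}.
$$

Let $a\ge1$. If $N\le6$, then $L\le6$. If $N\ge7$, then $\lambda c=2aN/(aN-\frac12)\le28/13$, so $2\lambda c+2<13/2$.

Let $a<1$. If $N\le5$, then $L\le15$. For $N\ge6$ it suffices to show $\lambda c\le13/2$.

- If $\sigma>3$, then $\lambda\le4/3$, by (7) or by $\lambda=(N+1)/N$.
- If $5/2\le\sigma\le3$, then $\lambda\le\dfrac{3(N-1)}{\frac52(N-\frac54)}\le\dfrac{24}{19}<\dfrac43$.
- If $1<\sigma<5/2$, then $L\le3(N-1)$, so $\lambda c\le2\sigma\lambda\le\dfrac{6(N-1)}{N-\frac54}\le\dfrac{120}{19}<\dfrac{13}2$.

In the first two cases, $\lambda c\le\frac43(3+\sqrt3)<\frac{13}2$. ∎

## Appendix C: Proof of Theorem 5

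Put $\rho=\min(r,s)$. Then $B=\rho(2r-\rho)$ and $B/\rho^2=2\max(a,1)-1$.

**Lemma 4.** Let $\mathbf U,\mathbf V$ be independent uniform $s\times r$ matrices. Hide fixed sets of their entries, of relative sizes $\varepsilon_1$ and $\varepsilon_2$, and let $Y$ denote the remaining entries. Then, uniformly over the hidden sets,
$$
H(\mathbf U^{\mathrm T}\mathbf V\mid Y)\ge\rho r(\varepsilon_1+\varepsilon_2)-\rho^2\varepsilon_1\varepsilon_2-o(s^2).
$$

*Proof.* Let $\mathbf J(\mathbf U,\mathbf V)$ be the Jacobian of the product with respect to the $n$ hidden entries. It represents the map
$$
(\dot{\mathbf U},\dot{\mathbf V})\mapsto\dot{\mathbf U}^{\mathrm T}\mathbf V+\mathbf U^{\mathrm T}\dot{\mathbf V}
$$
on pairs supported on the hidden positions. It is linear in $(\mathbf U,\mathbf V)$.

*Step 1: a point of large rank.* Choose $\mathbf U_0,\mathbf V_0$ independently and uniformly among the $0/1$ matrices with $\rho$ ones in distinct rows and columns. Then $\mathbf J(\mathbf U_0,\mathbf V_0)$ maps each hidden coordinate to zero or to a matrix with a single one. Its rank is therefore the number of output positions that are hit.

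Let $\varepsilon_{1,u}$ and $\varepsilon_{2,v}$ be the hidden fractions of column $u$ of $\mathbf U$ and column $v$ of $\mathbf V$. Position $(u,v)$ is hit from $\dot{\mathbf U}$ with probability $\rho\varepsilon_{1,u}/r$. Independently, it is hit from $\dot{\mathbf V}$ with probability $\rho\varepsilon_{2,v}/r$. Summing over $(u,v)$ shows that some choice has rank
$$
\psi\ge\rho r(\varepsilon_1+\varepsilon_2)-\rho^2\varepsilon_1\varepsilon_2 .
$$

*Step 2: the typical rank.* Restrict to a $\psi\times\psi$ submatrix on which $\mathbf J(\mathbf U_0,\mathbf V_0)$ is invertible. As $z$ ranges over $\mathbb F_q$, the coranks of $\mathbf J(\mathbf U,\mathbf V)+z\mathbf J(\mathbf U_0,\mathbf V_0)$ on this submatrix are dimensions of distinct eigenspaces of one matrix. They sum to at most $\psi$. For each $z$, the pair $(\mathbf U+z\mathbf U_0,\mathbf V+z\mathbf V_0)$ is uniform. Hence $\mathbb E\operatorname{rank}\mathbf J\ge(1-1/q)\psi$.

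*Step 3: from rank to entropy.* Let $\theta$ specify the rows and columns of a nonsingular submatrix of $\mathbf J(\mathbf U,\mathbf V)$ of maximum order. It takes at most $2^{n+r^2}$ values.

Suppose we are given $Y$, $\theta$, the product, and the $n-\operatorname{rank}\mathbf J$ hidden entries outside the columns of $\theta$. The other hidden entries then form a nonsingular solution of a square system of equations of degree at most 2. By Bézout's theorem [16], a system of $\ell$ such equations in $\ell$ unknowns has at most $2^\ell$ nonsingular solutions. Therefore
$$
n\le H(\mathbf U^{\mathrm T}\mathbf V\mid Y)+n-\mathbb E\operatorname{rank}\mathbf J+(2n+r^2)\log_q2 .
$$
The last term is $o(s^2)$ because $q\to\infty$. ∎

Fix an uncoded placement. Adding entries if necessary, assume that every user stores exactly $\lfloor Msr\rfloor$ of them. Fix an ordering of the users, and let $\bar\varepsilon_k$ be the fraction of library entries stored by none of the first $k$. Then $\bar\varepsilon_k\le1-\gamma+o(1)$.

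Assign $2K$ distinct matrices to the users uniformly at random, two to each. Inequality (5) holds for any demands and any ordering. Since the matrices are independent and the placement is uncoded, its $k$-th term equals the entropy of the $k$-th product given the entries of its two factors stored by the first $k$ users.

The hidden fractions $\varepsilon_1,\varepsilon_2$ of these factors are sampled without replacement from $N$ numbers with mean $\bar\varepsilon_k$. Thus $\mathbb E\varepsilon_1=\mathbb E\varepsilon_2=\bar\varepsilon_k$ and $\mathbb E[\varepsilon_1\varepsilon_2]\le\bar\varepsilon_k^2$. Lemma 4 gives
$$
RB\ge\sum_{k=1}^K\big(2\rho r\bar\varepsilon_k-\rho^2\bar\varepsilon_k^2\big)-o(s^2)
\ge(B+\gamma\rho^2)\sum_{k=1}^K\bar\varepsilon_k-o(s^2).
$$

Now average over the orderings. By (1), the last sum becomes $\mathbb E\varphi(|\mathcal T|)$, where $\mathcal T$ is the set of users storing a uniformly chosen entry. Since $\mathbb E|\mathcal T|\le K\gamma$, this is at least $R_{\rm c}(\gamma)$. This proves (3).

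For $a\ge1$, the stated gap follows from $R_{\rm row}\le R_2$.

Finally, let $\varepsilon=1-\gamma\le1/K$, so that $R_{\rm c}(\gamma)=\varepsilon$. In the row-partition scheme of [1, Theorem 3] with $\ell=K$, the users miss disjoint blocks of $\varepsilon s$ rows. The server sends one sum of descriptions of $r\times r$ matrices of rank at most $\varepsilon s$. This takes $\varepsilon s(2r-\varepsilon s)+o(s^2)$ symbols, so the load is $\varepsilon(2a-\varepsilon)/(2a-1)$. It matches (3). ∎

## Appendix D: Proof of Theorem 6

Fix an uncoded placement and a scheme of load $R$. Here $B=r^2$.

### A. Choice of Users, Rows and Demands

For a row index $e\in[s]$, let $\gamma_{j,e}$ be the fraction of the $Nr$ library entries in row $e$ that user $j$ stores. Its average over $e$ is at most $\gamma$. Call $j$ *light* in row $e$ if $\gamma_{j,e}\le4\gamma$.

Each user fails to be light in at most $s/4$ rows. Hence in at least $s/2$ rows, at least $b$ of the first $2b$ users are light. By pigeonhole, there is a set $\mathcal J$ of $b$ users and a set of at least $s/(2\cdot4^b)$ rows in which all of $\mathcal J$ is light.

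Give the users $k\in\mathcal J$ demands $\mathbf P_k=\mathbf U_k^{\mathrm T}\mathbf V_k$, where the $2b$ factors are distinct library matrices chosen uniformly at random. Say that $(k,u,v)\in\mathcal J\times[r]^2$ is *covered in row $e$* if some user of $\mathcal J$ stores both $\mathbf U_k[e,u]$ and $\mathbf V_k[e,v]$.

Sampling without replacement as in Appendix C, the expected covered fraction in each selected row is at most
$$
\sum_{j\in\mathcal J}\gamma_{j,e}^2\le16b\gamma^2\le\frac14 .
$$
Fix demands for which the average over the selected rows is at most $1/4$. By Markov's inequality, there is a set $\mathcal E$ of at least $s/4^{b+1}$ rows, in each of which at most $br^2/2$ triples are covered.

### B. Reduction to Character Sums

Some broadcast value has probability at least $q^{-Rr^2}$. Let $\mathbf Q_k(Z_k)$ be the output of user $k$ on this value. Let $\chi$ be a nontrivial additive character of $\mathbb F_q$, and let $\mathbf C=(\mathbf C_k)_{k\in\mathcal J}$ be a uniform tuple of $r\times r$ matrices. By orthogonality,
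$$
q^{-Rr^2}\le\Pr\big[\mathbf P_k=\mathbf Q_k(Z_k)\ \ \forall k\in\mathcal J\big]=\mathbb E_{\mathbf C}\,\beta(\mathbf C),\tag{8}
$$
where, with $\langle\cdot,\cdot\rangle$ the entrywise inner product,
$$
\beta(\mathbf C):=\mathbb E\,\chi\Big(\sum_{k\in\mathcal J}\langle\mathbf C_k,\ \mathbf P_k-\mathbf Q_k(Z_k)\rangle\Big).
$$

For $\mathcal S\subseteq\mathcal J$, $k\in\mathcal J$ and $e\in\mathcal E$, define
$$
\begin{aligned}
\mathcal U_{k,e,\mathcal S}&:=\{u:\text{ no user of }\mathcal J\setminus\mathcal S\text{ stores }\mathbf U_k[e,u]\},\\
\mathcal V_{k,e,\mathcal S}&:=\{v:\text{ no user of }\mathcal S\text{ stores }\mathbf V_k[e,v]\}.
\end{aligned}
$$
Let $\mathbf C_{k,e,\mathcal S}$ be the submatrix of $\mathbf C_k$ on these rows and columns, and put $\rho_{\mathcal S}=\sum_{k,e}\operatorname{rank}\mathbf C_{k,e,\mathcal S}$.

Fix $\mathcal S$. Collect the entries $\mathbf U_k[e,u]$ with $u\in\mathcal U_{k,e,\mathcal S}$ into a vector $\mathbf x$, and the entries $\mathbf V_k[e,v]$ with $v\in\mathcal V_{k,e,\mathcal S}$ into a vector $\mathbf y$. Condition on all other entries.

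The caches of $\mathcal S$ do not depend on $\mathbf y$, and those of $\mathcal J\setminus\mathcal S$ do not depend on $\mathbf x$. The character therefore has the form
$$
f_1(\mathbf x)\,f_2(\mathbf y)\,\chi(\mathbf x^{\mathrm T}\mathbf A\mathbf y),\qquad |f_1|=|f_2|=1,
$$
where $\mathbf A$ is block diagonal with blocks $\mathbf C_{k,e,\mathcal S}$. By Cauchy–Schwarz and orthogonality (Lindsey's lemma), the mean of such a function has modulus at most $q^{-\operatorname{rank}(\mathbf A)/2}$. Hence
$$
|\beta(\mathbf C)|\le q^{-\rho_{\mathcal S}/2}\qquad\text{for every }\mathcal S\subseteq\mathcal J.\tag{9}
$$

### C. Counting the Exceptional Characters

Call $\mathbf C$ *exceptional* if $\rho_{\mathcal S}<br^2$ for every $\mathcal S$. For such $\mathbf C$, averaging over $\mathcal E$ gives a row $e$ with
$$
\sum_{k,\mathcal S}\operatorname{rank}\mathbf C_{k,e,\mathcal S}\le\frac{2^b\,br^2}{|\mathcal E|}\le4\cdot8^b\,abr\le\frac{br}{16}.
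$$

Every triple $(k,u,v)$ that is not covered in row $e$ lies in one of these submatrices. To see this, take for $\mathcal S$ the users of $\mathcal J$ that store $\mathbf U_k[e,u]$.

Thus $\mathbf C$ is determined by $e$, the ranks of the submatrices, the submatrices themselves, and at most $br^2/2$ covered entries. A matrix of given size at most $r\times r$ and of rank $t$ can be chosen in at most $q^{2rt}$ ways. The fraction of exceptional tuples is therefore at most
$$
s(r+1)^{b2^b}\,q^{br^2/8}\,q^{br^2/2}\,q^{-br^2}=q^{-3br^2/8+o(r^2)}.
$$

For every other $\mathbf C$, (9) gives $|\beta(\mathbf C)|\le q^{-br^2/2}$. Substituting into (8) yields $R\ge3b/8-o(1)$. ∎
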